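\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\newcommand\sss{\subsubsection}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\cO{\mathcal{O}}
\newcommand\bP{\mathbf{P}}
\newcommand\bI{\mathbf{I}}
\newcommand\bU{\mathbf{U}}
\newcommand\frB{\mathfrak{B}}
\newcommand\frN{\mathfrak{N}}
\newcommand\frc{\mathfrak{c}}
\newcommand\frg{\mathfrak{g}}
\newcommand\frl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\frs{\mathfrak{s}}
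\newcommand\frt{\mathfrak{t}}
\newcommand\fru{\mathfrak{u}}
\newcommand\xch{\mathbb{X}^*}
\newcommand\xcoch{\mathbb{X}_*}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\pr}{pr}
\newcommand\SPD{\mathrm{SPD}}
\newcommand\GL{\mathrm{GL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\SO{\mathrm{SO}}
\renewcommand\a{\alpha}
\renewcommand\b{\beta}
\newcommand\g{\gamma}
\renewcommand\d{\delta}
\newcommand\e{\epsilon}
\renewcommand\l{\lambda}
\renewcommand\L{\Lambda}
\newcommand\s{\sigma}

\title{The polar partition of loop Lie algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ng\^o and Yun partition the dual loop Lie algebra of a tamely ramified reductive group into polar subsets when the characteristic $p$ does not divide the order of the Weyl group. We extend their partition to every connected reductive group over $k(\!(t)\!)$ and every $p$, and show that its members are closed of finite presentation. It descends to the Chevalley base when $p$ is not a torsion prime of the dual root datum, and for split groups only then.
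\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Character sheaves on a reductive Lie algebra arise from co-adjoint orbits by Fourier transform \cite{Lus,Mir}. Ng\^o and Yun \cite{NY} have proposed a version of this theory for a connected reductive group $G$ over $F=k(\!(t)\!)$, where $k$ is algebraically closed of characteristic $p$. The orbits are replaced by polar subsets $Z_{(M,\l)}\subset L\frg^*$, attached to a twisted Levi subgroup $M$ and a polar part $\l$ fixed by $M$. Their main theorem \cite[Theorem 2.6.7]{NY} says that these subsets form a partition, pulled back from the loop space of $\frc^*=\frg^*/\!/G$. It assumes that $G$ splits over a tame extension and that $p$ does not divide the order of the Weyl group $W$. The same assumptions occur in Fintzen's exhaustion theorem \cite{Fin} and in Yang's stratification of Moy--Prasad quotients \cite{Yang}.

In this article we remove both assumptions. The index set has to change: for split $G$, the tame pairs $(M,\l)$ never suffice when $p$ divides $|W|$ (Corollary \ref{c:NY}), and wild twisted Levi subgroups do not fill the gap (Remark \ref{r:wild}). We use instead \emph{stable polar data}. Such a datum is a linear form on a parahoric subalgebra of a Levi subgroup, all of whose Moy--Prasad truncations have closed orbits, and whose stabilizer contains no noncentral torus.

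In Section 2 we attach a subset $Z_\d$ to each stable polar datum $\d$, and prove with no hypothesis on $G$ or $p$ that
\[
L\frg^*=\bigsqcup_{\d\in\SPD(G)/G(F)}Z_\d,
\]
each $Z_\d$ being closed of finite presentation (Theorem \ref{th:partition}). In Section 3 we show that this partition is pulled back from $L\frc^*$ if $p$ is not a torsion prime of the dual root datum, and that for split $G$ this condition is necessary (Theorem \ref{th:descent}). For instance, all $p$ are allowed for $\GL_n$, $\PGL_n$ and $\SO_{2n+1}$. In Section 4 we check that under the assumptions of \cite{NY} the two partitions coincide. This also proves \cite[Lemma 2.6.4]{NY}, whose proof was deferred there. We then show that for tame $G$ in good characteristic, each $Z_\d$ is swept out by a single coset of a lattice (Theorem \ref{th:good}).

Our method iterates an idea of Moy and Prasad \cite{MP}: an unstable leading term can be removed by moving in the building. After the leading term we pass to its stabilizer, in the spirit of Luna's and Kirwan's work on quotients \cite{Luna,Kir}. We never lift a leading term to a semisimple element, and the proof of Theorem \ref{th:partition} does not require stabilizers to be smooth. The first examples are the stable functionals of Reeder and Yu \cite{RY}, and the simple strata of Bushnell and Kutzko \cite{BK} are the classical model for wild data. Types for $p$-adic groups beyond the tame range are the subject of the recent preprints \cite{Nie,CSC,CT}. We do not use their results.

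\section{Stable polar data}

We define stable polar data and their polar subsets, and then prove the partition theorem by studying the points of the building at which a given element has closed truncated orbits.

\subsection{Notation}

\sss{Loop spaces}
Let $k$ be algebraically closed of characteristic $p\ge0$, let $F=k(\!(t)\!)$ and $\cO_F=k[\![t]\!]$, and normalize $\val(t)=1$. Let $G$ be any connected reductive group over $F$. The field $F$ is $C_1$ \cite{Lang}. Hence $H^1(F,-)$ vanishes for connected reductive groups \cite[8.6]{BS}, $G$ is quasi-split, and $H^2(F,-)$ vanishes for tori \cite[X, \S7]{Serre}.

Put $V=\frg^*=\operatorname{Hom}_F(\frg,F\,dt)$. Annihilators refer to the residue pairing, and we use $dt/t$ to identify $V$ with the linear dual of $\frg$. As in \cite{NY}, a partition of a loop space means a partition of its $k$-points.

A subset $Z$ of a finite-dimensional $F$-vector space is \emph{fp-closed} if, for every lattice $\L$, the set $Z\cap\L$ is the preimage of a Zariski closed subset of $\L/\L'$ for some lattice $\L'\subset\L$. It then underlies a unique reduced closed sub-ind-scheme of finite presentation of the loop space, which is a scheme if $Z$ is bounded.

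\sss{Levi subgroups and flats}
A \emph{Levi subgroup} $L$ is the centralizer of an $F$-split torus. Let $A_L$ be the maximal split torus in its center. We identify $\frl^*$ with $V^{A_L}$ and write $\g\mapsto\g_L$ for the projection to weight zero.

Let $\frB(G)$ be the extended building, with an invariant metric. The subset $\frB(L)$ is the union of the apartments of the maximal split tori of $L$. The group $\xcoch(A_L)_\RR$ acts on $\frB(L)$ by translations. Borrowing a term from \cite{CT}, we call its orbits \emph{$L$-flats}.

For $x\in\frB(G)$ let $\bP_x$ be the parahoric subgroup and $\bP_x^+$ its pro-unipotent radical. If $\bP\subset\bP'$ are parahoric subgroups, then $\bP'/\bP$ is projective. Therefore
\begin{equation}\label{proper}
\text{if $C\subset V$ is bounded, fp-closed and $\bP$-stable, then $\bP'C$ is fp-closed.}
\end{equation}

\sss{Moy--Prasad filtrations}
Let $\frg_{x,\ge r}$ be the Moy--Prasad lattices \cite{MP}. For wildly ramified $G$ they are formed with the minimal congruent filtration on tori; see \cite{Yu15} and \cite[Chapter 13]{KP}. Put
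\[
V_{x,\ge r}=(\frg_{x,>-r})^\bot,\qquad V_{x,>r}=(\frg_{x,\ge-r})^\bot,\qquad V_{x,=r}=V_{x,\ge r}/V_{x,>r},
\]
and $v_x(\g)=\sup\{r:\g\in V_{x,\ge r}\}$. A \emph{jump} is a number $r$ with $V_{x,=r}\neq0$. The lattice $V_{x,>0}=(\Lie\bP_x)^\bot$ depends only on the facet of $x$. In this section we need only the following standard properties.
\begin{enumerate}
\item[(F1)] $v_{gx}(g\g)=v_x(\g)$ for $g\in G(F)$.
\item[(F2)] For each maximal split torus $S$, there are an $F$-basis $(e_i)$ of $V$ consisting of $S$-weight vectors and affine functions $\psi_i$ on the apartment of $S$ such that
\[
v_x\Big(\sum c_ie_i\Big)=\min_i\big(\val(c_i)+\psi_i(x)\big)
\]
on that apartment. The linear part of $\psi_i$ is the weight of $e_i$. We call the functions $\psi_i+n$, $n\in\ZZ$, \emph{affine weights}.
\item[(F3)] $\bP_x^+$ acts trivially on each $V_{x,=r}$.
\item[(F4)] For $x\in\frB(L)$, the restriction of $v_x$ to $\frl^*$ is the corresponding function for $L$. It depends only on the $L$-flat through $x$, as does the parahoric subgroup $\bP_x^L$.
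\end{enumerate}

\sss{Tori in parahoric subgroups}
The action of $\bP_x$ on a quotient of two stable lattices factors through a linear algebraic group, with pro-unipotent kernel. We apply the theory of algebraic groups to these quotients without further comment. Tori lift from such a quotient, uniquely up to conjugation by the kernel. Stabilizers carry the reduced structure unless we say otherwise.

Let $A$ be a split torus with centralizer $L$, and let $x\in\frB(L)$. Then $A_0=\xcoch(A)\otimes k^\times$ is a $k$-torus in $\bP_x$, with centralizer $\bP_x^L$. If $A$ is a maximal split torus, $A_0$ is a maximal torus of $\bP_x$. By conjugacy of maximal tori, every torus in $\bP_x$ has the form $A_0$. In particular, a cocharacter $\mu$ of $\bP_x$ is also a cocharacter of $G$, and the points $x+\e\mu$ are defined for $\e\in\RR$. We write
\[
\g=\g_-+\g_0+\g_+
\]
for the decomposition by the sign of the $\mu$-weights. By (F2) it is compatible with the filtration at each point $x+\e\mu$.

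\subsection{Stable polar data and polar subsets}

\begin{defn}
For $\g\in V$ and $x\in\frB(G)$, let $\s_x(\g)$ be the least $s\in\RR$ such that the $\bP_x$-orbit of $\g$ in $V/V_{x,>s}$ is not Zariski closed. Put $\s_x(\g)=\infty$ if there is no such $s$. We say that $\g$ is \emph{polystable at $x$} if $\s_x(\g)>0$.
\end{defn}

We have $\s_x(\g)\ge v_x(\g)$, and $\s_x(\g)$ is a jump when it is finite. The condition $\s_x(\g)>s$ depends only on $\g$ modulo $V_{x,>s}$.

\begin{defn}
A \emph{stable polar datum} for $G$ is a triple $\d=(L,\Pi,\l)$, where $L$ is a Levi subgroup, $\Pi$ is an $L$-flat and $\l\in\frl^*/\frl^*_{\Pi,>0}$, such that
\begin{itemize}
\item $\l$ is polystable for the group $L$ at the points of $\Pi$;
\item $A_{L,0}$ is a maximal torus of the stabilizer of $\l$ in $\bP^L_\Pi$.
\end{itemize}
Let $\SPD(G)$ be the set of these triples. The \emph{polar subset} of $\d$ is
\[
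Z_\d=\bigcup_{x\in\Pi}Z_\d(x),\qquad\text{where }Z_\d(x)=G(F)\cdot(\l+V_{x,>0}).
\]
\end{defn}

The word ``stable'' refers to invariant theory. The set $Z_\d$ depends only on the $G(F)$-conjugacy class of $\d$.

\begin{exam}
Let $T$ be the centralizer of a maximal split torus and $\Pi$ the corresponding apartment. Then $(T,\Pi,\l)$ is a stable polar datum for every $\l$. For $\l=0$, its polar subset is the union of the annihilators of all Iwahori subalgebras, that is, the topologically nilpotent locus $(L\frg^*)_{tn}$.
\end{exam}

\begin{exam}[Affine generic data]\label{ex:generic}
Let $L$ be split, with irreducible root system of Coxeter number $h$. Let $\Pi$ lie over the barycenter of an alcove of $L$, so that $\bI=\bP^L_\Pi$ is an Iwahori subgroup. Take $\l\in\frl^*_{\Pi,\ge-1/h}$ that is nonzero on every affine simple root space. The weights of its leading term satisfy a linear relation with positive coefficients. So the leading term has a closed orbit, and the neutral component of its stabilizer is $A_{L,0}\bI^+$. This group acts through a unipotent group, and unipotent groups have closed orbits on affine varieties. Hence all further truncations have closed $\bI$-orbits as well, and $(L,\Pi,\l)$ is a stable polar datum for every $p$.
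\end{exam}

\subsection{Closed orbits}
We begin with two known facts. The first is due to Richardson \cite{Ri82}; for the second compare \cite[Theorem 3.3]{BMRT}.

\begin{lemma}\label{l:orbits}
Let $O$ be an orbit in a finite-dimensional representation of a connected linear algebraic group $P$ over $k$.
\begin{enumerate}
\item Let $D$ be a torus, or a finite group of order invertible in $k$, acting compatibly on $P$ and $O$. Then the orbits of $(P^D)^\circ$ on $O^D$ are closed in $O$.
\item Let $\mu$ be a cocharacter of $P$, and let $U(\mu)\subset P$ be the subgroup contracted to $1$ by $\mu(c)$ as $c\to0$. If $w\in O$ and $w_0=\lim_{c\to0}\mu(c)w$ exists and lies in $O$, then $w\in U(\mu)w_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $w\in O^D$ have stabilizer $K$. The map $P/K\to O$ is a $D$-equivariant homeomorphism. As $D$ is linearly reductive, $P^D$ and $(P/K)^D$ are smooth and $(\Lie P)^D\to(\Lie P/\Lie K)^D$ is onto. So every orbit of $(P^D)^\circ$ is open in $O^D$, hence also closed.

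(2) The cell $U(\mu)C_P(\mu)U(-\mu)$ is open in $P$ \cite[Proposition 2.1.8]{CGP}. Applying it to $w_0$ gives a $\mu$-stable open neighborhood of $w_0$ in $O$, which must contain $w$. Write $u^{-1}w=zu'w_0$ accordingly. The left side is $w_0$ plus terms of positive weight, and the right side has no terms of positive weight. Thus $u^{-1}w=w_0$.
\end{proof}

\begin{lemma}\label{l:step}
Let $s\le\s_x(\g)$ be a real number, and let $K\subset\bP_x$ be the stabilizer of $\g$ modulo $V_{x,\ge s}$.
\begin{enumerate}
\item The unipotent radical $R$ of $K$ is contained in $\bP_x^+$.
\item Suppose $s=\s_x(\g)$, and let $D\subset\bP_x$ be a torus fixing $\g$. Then there is a cocharacter $\mu$ of $\bP_x$ commuting with $D$ for which
\[
v_x(\g_-)>s,\qquad v_x(\g_+)\ge s,\qquad \s_x(\g_0)>s.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $s\le v_x(\g)$ then $K=\bP_x$ and (1) is clear. We use induction on the jumps. Suppose that (1) holds for a jump $s\le\s_x(\g)$.

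The group $K$ acts on the affine space $X=(\g+V_{x,\ge s})/V_{x,>s}$. By (F3), $R$ acts by translations, through the homomorphism $u\mapsto u\g-\g$. The image of this homomorphism is a closed connected $K$-stable subgroup $N\subset V_{x,=s}$, not necessarily a vector subspace. Thus $H=K/R$, whose neutral component is reductive, acts on the affine variety $X/N$. The $\bP_x$-orbit of $\g$ modulo $V_{x,\ge s}$ is closed, and $X$ is the fiber over one of its points. So for $\g'\in X$ with image $\bar\g'\in X/N$,
\begin{equation}\label{closed}
\bP_x\g'\text{ is closed}\iff K\g'\text{ is closed}\iff H\bar\g'\text{ is closed}.
\end{equation}

Suppose $s<\s_x(\g)$. Then $H\bar\g$ is affine, so the stabilizer $H_{\bar\g}$ has reductive neutral component by Matsushima's criterion \cite{Ri77}. The stabilizer of $\g$ modulo $V_{x,>s}$ maps onto $H_{\bar\g}$, with kernel inside $R$. Its unipotent radical therefore lies in $R$. This proves (1) for the next jump, and completes the induction.

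Now suppose $s=\s_x(\g)$. By Kempf's theorem \cite[Theorem 3.4, Corollary 3.5]{Ke}, there is a parabolic subgroup of $H^\circ$, containing the stabilizer of $\bar\g$ in $H^\circ$, such that each of its maximal tori has a cocharacter driving $\bar\g$ to a point with closed orbit. Choose a maximal torus containing the image of $D$. A positive multiple of the cocharacter lifts to a cocharacter $\mu$ of $K$ commuting with $D$. Since $\mu$ lies in $K$, we have $v_x(\g_\pm)\ge s$.

The connected commutative group $N$ is equal to its open cell, so $N=N_-\times N_0\times N_+$ according to the sign of the $\mu$-weights. Taking $\g_0$ as origin, $X/N$ is the corresponding product of three affine varieties. The negative factor is contracted to $0$ as $c\to\infty$, so $0$ is its only point that has a limit as $c\to0$. Therefore the class of $\g_-$ lies in $N$, and the limit of $\bar\g$ is $\bar\g_0$. By \eqref{closed}, $\s_x(\g_0)>s$.

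Finally, $\g_-$ is fixed by $D$, and $R^D\to N^D$ is onto because $D$ is a torus. Choose $u\in R^D$ with $u\g\equiv\g_0+\g_+$ modulo $V_{x,>s}$. Then $u^{-1}\mu u$ has all the required properties.
\end{proof}

\begin{lemma}\label{l:Levi}
Let $x\in\frB(L)$ and $\g\in\frl^*$. Then $\s_x(\g)$ equals the number $\s_x^L(\g)$ computed in $L$. In particular it is constant along $L$-flats.
\end{lemma}
\begin{proof}
Lemma \ref{l:orbits}(1) with $D=A_{L,0}$ gives $\s_x(\g)\le\s_x^L(\g)$. Suppose that $s=\s_x(\g)$ is strictly smaller. Lemma \ref{l:step}(2), for the same $D$, gives a cocharacter of $\bP_x^L$ that drives $\g$ to $\g_0$ modulo $V_{x,>s}$. In this quotient the $\bP_x^L$-orbit of $\g$ is closed, so it contains $\g_0$. Then $\bP_x\g=\bP_x\g_0$ is closed, a contradiction.
\end{proof}

\subsection{Polystable points}
The next two propositions say that every element is polystable somewhere, and that two such points differ by a translation which does not change the polar part.

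\begin{prop}\label{p:exist}
There is a constant $C$, depending only on $G$, such that for all $x_0\in\frB(G)$ and $r\ge0$, every $\g\in V_{x_0,\ge-r}$ is polystable at some point within distance $C(r+1)$ of $x_0$.
\end{prop}
\begin{proof}
In the apartment of $S$, take the walls together with the hyperplanes on which two affine weights agree. They cut the apartment into cells. There are finitely many cells up to translation by $S(F)$, and each is bounded modulo $\xcoch(A_G)_\RR$. The minimal cells are $G$-flats; call their points \emph{corners}. Since all apartments are conjugate, the values of affine weights at corners form a set $\Sigma\subset\RR$ that is finite modulo $\ZZ$.

Suppose $s=\s_x(\g)\le0$. We describe two ways of moving $x$.

(a) \emph{There is a corner $x'$, at distance from $x$ bounded in terms of $G$, with $\s_{x'}(\g)\ge s$.} Write $s=\psi(x)$ for an affine weight $\psi$. In the closure of the cell of $x$, choose a corner $x'$ at bounded distance with $\psi(x')\ge\psi(x)$. Then $\bP_x\subset\bP_{x'}$. For affine weights $\phi$ and $\phi'$, the inequality $\phi(x')<\phi'(x')$ implies $\phi(x)<\phi'(x)$. Given $s'<\psi(x')$, put $s''=\max\{\phi(x):\phi(x')\le s'\}$. It follows that $s''<s$ and $V_{x',>s'}=V_{x,>s''}$. Modulo this lattice the $\bP_x$-orbit of $\g$ is closed, hence so is the $\bP_{x'}$-orbit, by \eqref{proper}. Thus $\s_{x'}(\g)\ge\psi(x')\ge s$.

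(b) \emph{There are points $y$ arbitrarily near $x$ with $\s_y(\g)>s$.} Take $\mu$ as in Lemma \ref{l:step}(2), with $D$ trivial, and let $y=x+\e\mu$ for small $\e>0$. By (F2), $v_y(\g_\pm)>s$. By Lemma \ref{l:Levi} for the centralizer of $\mu$, we have $\s_y(\g_0)=\s_x(\g_0)>s$. Hence $\s_y(\g)>s$.

Start at $x_0$, where $\s_{x_0}(\g)\ge-r$, and alternate (a) and (b) as long as $\s\le0$. The values of $\s$ at the successive corners strictly increase and lie in $\Sigma\cup\{\infty\}$. So the process stops after at most $1+\#(\Sigma\cap[-r,0])$ rounds.
\end{proof}

\begin{prop}\label{p:unique}
If $\g$ is polystable at $x$ and at $y$, then there is a Levi subgroup $L$ such that $x$ and $y$ lie on one $L$-flat and $\g-\g_L\in V_{x,>0}\cap V_{y,>0}$.
\end{prop}
\begin{proof}
Choose a maximal split torus $S$ whose apartment contains $x$ and $y$. Choose $\mu\in\xcoch(S)$ such that each root has the same sign (positive, negative or zero) on $\mu$ as on $y-x$. Let $L$ be the centralizer of $\mu$, so that $x$ and $y$ lie on one $L$-flat. Put
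\[
m_+=v_x(\g_+),\qquad m_-=v_y(\g_-).
\]
We are free to conjugate $\g$ by $\bP_x\cap\bP_y$, since $L$ can be conjugated back at the end. It suffices to make $m_+$ and $m_-$ positive in this way.

Suppose $m=\min(m_+,m_-)\le0$. By symmetry we may assume $m=m_+$. If $\g_-\ne0$, then (F2) gives $v_x(\g_-)>v_y(\g_-)\ge m$. So $\g\equiv\g_0+\g_+$ modulo $V_{x,>m}$. The $\bP_x$-orbit of this class is closed, and therefore contains $\g_0$. By Lemma \ref{l:orbits}(2), $u\g\equiv\g_0$ modulo $V_{x,>m}$ for some $u\in\bP_x$ contracted by $\mu$.

The element $u$ is a product of elements of affine root groups whose affine roots are nonnegative at $x$ and increase towards $y$. So $u\in\bP_y$. Replacing $\g$ by $u\g$ strictly increases $m_+$. Since $u-1$ raises $\mu$-weights, we have $(u\g)_-=(u\g_-)_-$, and so $m_-$ does not decrease. The jumps at $x$ and $y$ form a discrete set. Hence both numbers become positive after finitely many such steps.
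\end{proof}

\subsection{The partition}

\begin{theorem}\label{th:partition}
Let $G$ be any connected reductive group over $F$, and let $p$ be arbitrary.
\begin{enumerate}
\item The subsets $Z_\d$, for $\d\in\SPD(G)/G(F)$, form a partition of $L\frg^*$.
\item Each $Z_\d$ is the union of finitely many of the sets $Z_\d(x)$.
\item Each $Z_\d$ is fp-closed. More precisely, every lattice $\L$ contains a lattice $\L'$ such that, for all $\d$, the set $Z_\d\cap\L$ is the preimage of a closed subset of $\L/\L'$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\g$ be polystable at $x$, and let $K\subset\bP_x$ be its stabilizer modulo $V_{x,>0}$. Choose a maximal torus $A_0$ of $K$, put $L=C_G(A)$, and let $\Pi$ be the $L$-flat through $x$. Then $\g\equiv\g_L$ modulo $V_{x,>0}$. So $A_{L,0}\subset K$, and $A=A_L$. By Lemma \ref{l:Levi}, $(L,\Pi,\g_L)$ is a stable polar datum, and its polar subset contains $\g$. Maximal tori of $K$ are conjugate, so the conjugacy class $\d(\g,x)$ of this datum is well defined. By Proposition \ref{p:exist}, the polar subsets cover $V$.

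Conversely, let $\d=(L,\Pi,\l)$ be a stable polar datum, $x\in\Pi$ and $\g\in\l+V_{x,>0}$. By Lemma \ref{l:Levi}, $\g$ is polystable at $x$. A torus of $K$ containing $A_{L,0}$ lies in $\bP_x^L$ and fixes $\l$, so it equals $A_{L,0}$. Thus $\d(\g,x)$ is the class of $\d$.

Clearly $\d(g\g,gx)=\d(\g,x)$. For disjointness it remains to show that $\d(\g,x)=\d(\g,y)$ when $\g$ is polystable at both points. Let $L'$ be given by Proposition \ref{p:unique}. Then $A_{L',0}\subset K$, so in forming $\d(\g,x)$ we may take $A\supset A_{L'}$. With this choice, $L\subset L'$ and $y\in\Pi$. Moreover
\[
\g_{L'}-\g_L\in(\frl')^*_{x,>0}=(\frl')^*_{y,>0},
\]
and therefore $\g\in\g_L+V_{y,>0}$. By the preceding paragraph, $\d(\g,y)$ is also the class of $(L,\Pi,\g_L)$.

(2) The group $A_L(F)$ fixes $\l$, and $\Pi=A_L(F)\Omega$ for a compact set $\Omega$. This set meets finitely many facets.

(3) By Proposition \ref{p:exist}, there is a ball $\Delta\subset\frB(G)$ such that every element of $\L$ is polystable at some point of $\Delta$. By (F2), $|v_x-v_y|$ is at most a constant times the distance from $x$ to $y$. So some lattice $\L'\subset\L$ lies in $V_{y,>0}$ for all $y\in\Delta$. By the proof of (1), each $Z_\d\cap\L$ is a union of $\L'$-cosets.

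Fix $\d$. For $x\in\Omega$, the set $C_x=\bP_x\l+V_{x,>0}$ is bounded, and it is fp-closed by polystability. There are finitely many such sets. Let $\g\in Z_\d\cap\L$ be polystable at $y\in\Delta$. Since $\d(\g,y)$ is the class of $\d$, there are $g\in G(F)$ and $x\in\Omega$ with $y=gx$ and $\g\in gC_x$. The elements $g$ with $g\Omega\cap\Delta\neq\varnothing$ form a bounded subset of $G(F)$. Given an Iwahori subgroup $\bI\subset\bP_x$, this subset is covered by finitely many sets $\bP_1\cdots\bP_n\omega\bI$, where the $\bP_i$ are parahoric subgroups containing $\bI$ and $\omega$ normalizes $\bI$. Each set $\bP_1\cdots\bP_n\omega C_x$ lies in $Z_\d$, and is fp-closed by \eqref{proper}. Finitely many of these sets cover $Z_\d\cap\L$, which is therefore fp-closed. Being a union of $\L'$-cosets, it has closed image in $\L/\L'$.
\end{proof}

\begin{remark}\label{r:locconst}
Write $\d(\g)$ for the class with $\g\in Z_{\d(\g)}$. Each $Z_\d$ is open in the $t$-adic topology, so the function $\g\mapsto\d(\g)$ is locally constant.
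\end{remark}

\section{Descent to the dual Chevalley base}

We determine when $\d(\g)$ depends only on the image of $\g$ under $\chi^*:\frg^*\to\frc^*$.

\subsection{Dual torsion primes}
Let $\xch$, $\Phi$ and $W$ be the absolute character lattice, root system and Weyl group of $G$.

\begin{defn}
We call $p$ a \emph{dual torsion prime} for $G$ if it is a torsion prime of the dual root datum. Explicitly, this means that $\xch/\ZZ\Phi$ has $p$-torsion, or that $\Phi$ has a component of type
\begin{itemize}
\item $C_n$ $(n\ge3)$, $D_n$ $(n\ge4)$ or $G_2$, and $p=2$;
\item $F_4$, $E_6$ or $E_7$, and $p\in\{2,3\}$;
\item $E_8$, and $p\in\{2,3,5\}$.
\end{itemize}
\end{defn}
Every dual torsion prime divides $|W|$. The bad primes missing from the list are $2$ for $B_n$ and $3$ for $G_2$.

\sss{Steinberg's criterion}\label{sss:St}
For $\l\in\xch\otimes k$, let $W_\l$ be its stabilizer in $W$. Let $\Phi_\l$ be the set of roots with $d\a^\vee(\l)=0$, and $W_\l^\circ$ the group generated by their reflections. Applied to the dual group, \cite[Theorem 3.14]{St} says that $W_\l=W_\l^\circ$ for all $\l$ if and only if $p$ is not a dual torsion prime. The same holds with $\overline F$ in place of $k$.

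\subsection{A Kostant section}
We need a co-adjoint form of Kostant's section \cite{Ko}. For the adjoint representation in positive characteristic see \cite{Riche,AFV,BC}; we follow the same method, including the reduction from characteristic zero used in \cite{AFV}. In small characteristic $\frg^*$ behaves differently from $\frg$ (see \cite{ST}), so we give the proof.

\begin{lemma}\label{l:Kostant}
Suppose $p$ is not a dual torsion prime. Then $\chi^*$ has a section $\kappa$ that identifies $\frc^*$ with an affine subspace of $\frg^*$, and $G(F)\cdot\kappa(\frc^*(F))$ is $t$-adically dense in $V$.
\end{lemma}
\begin{proof}
Fix an $F$-pinning with torus $T$, and let $N^-$ be the unipotent radical of the opposite Borel subgroup $B^-$. Grade $\frg$ by height, and let $V(i)$ be the dual of $\frg(-i)$. The pinning gives $e\in V(1)$ that is nonzero on every negative simple root space over $\overline F$.

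\emph{Step 1: the map $X\mapsto Xe$ is injective on $\frg(-j)$ for $j\ge1$.} We work over $\overline F$. For $j=1$, the claim is that the differentials of the simple roots are linearly independent. This holds because $\xch/\ZZ\Phi$ has no $p$-torsion.

For $j\ge2$ we may take $G$ simple and simply connected. We must show that the pairing $\langle e,[X,Y]\rangle$ on $\frg(-j)\times\frg(j-1)$ has no left kernel. If $p$ is good, the normalized invariant form pairs $\frg(i)$ perfectly with $\frg(-i)$ for $i\ne0$, and identifies $e$ with a regular nilpotent element $e'\in\frg(1)$. The claim becomes $[e',\frg(j-1)]=\frg(j)$, which is Springer's result \cite[\S2]{Sp}.

In the two remaining cases we use Chevalley's rule: if $\a-\b$ is a simple root, then $[e_{-\a},e_\b]=\pm(r+1)e_{\b-\a}$, where $r$ is the largest integer such that $\b+r\a$ is a root. For $G_2$ with short simple root $a$ and long simple root $b$, the pairs
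\[
(\a,\b)=(a+b,b),\quad(2a+b,a+b),\quad(3a+b,2a+b),\quad(3a+2b,3a+b)
\]
give $r+1=1,2,1,1$, which settles $p=3$. For $B_n$, number the positive short roots $\e_i$ by their height, and put $\e_0=0$ and $\e_{-i}=-\e_i$. The roots of height $j$ are $\a_i=\e_i+\e_{j-i}$ for $j/2<i\le n$. Put $\b_i=\e_i+\e_{j-1-i}$. Then $\a_i-\b_i$ is simple and $\a_i+\b_i$ is not a root, while $\a_i-\b_{i'}$ is not simple for $i'>i$. So the pairing has a triangular minor of full size with invertible diagonal.

\emph{Step 2: the section.} Choose a graded complement $\frs$ to $(\Lie N^-)e$ in $V(\le0)$. The action map
\begin{equation}\label{slice}
N^-\times(e+\frs)\longrightarrow e+V(\le0)
\end{equation}
is an isomorphism. Indeed, if $u\in N^-$ has root coordinates $X_j\in\frg(-j)$, then the component of $u(e+s)$ in degree $1-j$ is $X_je+s_{1-j}$ plus a polynomial in the $X_i$ and $s_{1-i}$ with $i<j$.

We claim that restriction from $F[V]^G$ to $F[e+V(\le0)]^{N^-}=F[e+\frs]$ is bijective. The claim does not depend on $\frs$ and can be checked over $\overline F$. We may therefore take $G$ split, and by Step 1 take $G$, $e$ and $\frs$ to be defined over $\ZZ_{(p)}$. Over $\QQ$ the claim is Kostant's theorem.

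The map $G\times^{B^-}V(\le0)\to V$ is proper over $\ZZ_{(p)}$ and surjective over $\QQ$, hence surjective. The closure of $T\cdot(e+V(\le0))$ contains $V(\le0)$. So $G\cdot(e+\frs)$ is Zariski dense in characteristic $p$, and restriction is injective. Next, a polynomial on $e+\frs$ over $\ZZ_{(p)}$ extends to an invariant $f$ over $\QQ$. If $f$ were not integral, some $p^mf$ with $m>0$ would reduce to a nonzero invariant vanishing on $e+\frs$. Hence restriction is surjective. Let $\kappa$ be the inverse of $e+\frs\cong\frc^*$.

\emph{Step 3: density when all $d\a^\vee$ are nonzero.} Let $\l\in\frt^*(\overline F)$ have $\Phi_\l=\varnothing$. Its stabilizer in $\frg$ is $\frt$, and $W_\l=1$ by \S\ref{sss:St}. So its scheme-theoretic stabilizer is $T$, and the conjugates of such $\l$ are Zariski dense. Consequently, for all $\g\in V$ in a Zariski dense open set, the transporter from $\g$ to $\kappa(\chi^*(\g))$ is a torsor under an $F$-torus. It therefore has an $F$-point.

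\emph{Step 4: density in the remaining case.} If $d\a^\vee=0$, then $p=2$ and $\a$ is a short root of an adjoint factor of type $B_n$, $n\ge1$. Such a factor has trivial center and is a direct factor. Thus $G$ is the product of a group covered by Step 3 and of Weil restrictions of split odd orthogonal groups. Replacing $F$ by a finite separable extension, we may assume $G=\SO(Q,q)$ is split, with $\dim Q=2n+1$ and $p=2$. As $G$ is adjoint, $T(F)e$ is dense in $V(1)$. By \eqref{slice}, it suffices to conjugate every $\g\in V$ into $V(\le1)$.

Let $b$ be the polar form of $q$. The map $u\wedge v\mapsto b(v,-)u-b(u,-)v$ identifies $\wedge^2Q$ with $\frg$, so $\g$ is an alternating form on $Q$. For a weight basis $u_{-n},\dots,u_n$ indexed by height, $\g\in V(\le1)$ means that $\g(u_i,u_j)=0$ whenever $i+j\le-2$. We therefore need a complete totally singular flag $Q_1\subset\cdots\subset Q_n$ with
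\begin{equation}\label{flag}
\g(Q_j,Q_{j+1}^\bot)=0\qquad(1\le j<n).
\end{equation}
The tuples $(w_1,\dots,w_n)\in Q^n$ with $\g(w_j,-)=b(w_{j+1},-)$ for $j<n$ form a vector space of dimension at least $2n+1$. Over a $C_1$-field, $n$ quadratic forms in more than $2n$ variables have a common nontrivial zero \cite{Lang}. So there is a nonzero such tuple with all $q(w_j)=0$. The radical of $b$ contains no nonzero singular vector, so $w_1\ne0$. We have $b(w_i,w_i)=0$, $b(w_{i+1},w_i)=\g(w_i,w_i)=0$, and
\[
b(w_j,w_i)=\g(w_{j-1},w_i)=b(w_{i+1},w_{j-1})\qquad(j\ge i+2).
\]
Hence the $w_j$ span a totally singular subspace. Let $m$ be maximal such that $w_1,\dots,w_m$ are independent, and let $Q_j$ be the span of $w_1,\dots,w_j$ for $j\le m$. Then \eqref{flag} holds for $j<m$. If $m<n$, then $w_{m+1}\in Q_m$, so $\g(Q_m,Q_m^\bot)=0$. In that case $\g$ descends to $Q_m^\bot/Q_m$, and we complete the flag by induction on $n$.
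\end{proof}

\subsection{Polar characteristic subsets}
Put $Y_\d=\chi^*(Z_\d)\subset\frc^*(F)$.

\begin{theorem}\label{th:descent}
Let $G$ be a connected reductive group over $F$.
\begin{enumerate}
\item Suppose $p$ is not a dual torsion prime. Then the $Y_\d$, for $\d\in\SPD(G)/G(F)$, are fp-closed subschemes forming a partition of $L\frc^*$, and $Z_\d=(\chi^*)^{-1}(Y_\d)$.
\item Suppose $G$ is split and $p$ is a dual torsion prime. Then some fiber of $\chi^*$ meets infinitely many polar subsets.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The functions $\d(\g)$ and $\d(\kappa(\chi^*(\g)))$ on $V$ are locally constant by Remark \ref{r:locconst}. They agree on the dense subset of Lemma \ref{l:Kostant}, hence everywhere. Thus $Z_\d=(\chi^*)^{-1}(Y_\d)$ and $Y_\d=\kappa^{-1}(Z_\d)$. By Theorem \ref{th:partition}, the sets $Y_\d$ form a partition and are bounded and fp-closed.

(2) View $G$ and a split maximal torus $T$ as defined over $k$. By \S\ref{sss:St} there is $\l\in\xch\otimes k\subset V$ with $W_\l\ne W_\l^\circ$. We have $W_\l=W_\l^\circ\rtimes\Theta$, where $\Theta$ is the stabilizer of a positive system in $\Phi_\l$. Suppose $w\in W_\l$ has order prime to $p$. Then $\l\in(\xch)^w\otimes k$, and $w$ is a product of reflections fixing $(\xch)^w$ pointwise, so $w\in W_\l^\circ$. Hence $\Theta$ is a nontrivial $p$-group. Fix $w\in\Theta$ of order $p$.

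Let $G_\l$ be the scheme-theoretic stabilizer and $\pi=G_\l/G_\l^\circ$. The nonzero weights of $T$ on $\Lie G_\l$ lie in $\Phi_\l$. So the Weyl group of $(G_\l^\circ)_{\mathrm{red}}$ lies in $W_\l^\circ$, and $w$ has order $p$ in $\pi$. The orbit $O=G/G_\l$ is closed in $\frg^*$, because the orbit of $\l$ under a Borel subgroup containing $T$ is an orbit of a unipotent group. Thus the $\pi$-torsor $\widetilde O=G/G_\l^\circ$ over $O$ is finite over $\frg^*$.

For $m>0$ prime to $p$, let $E_m/F$ be given by $z^p-z=t^{-m}$, and identify $\Gal(E_m/F)$ with $\langle w\rangle$. The resulting cocycle in $W$ lifts to $N_G(T)$, since the obstruction lies in $H^2$ of a torus. The lift takes values in $G_\l$. It has the form $\tau\mapsto g^{-1}\tau(g)$, since $H^1(F,G)$ is trivial. Then $\l_m=g\l$ lies in $O(F)$, and the points of $\widetilde O$ above it have residue field $E_m$.

All $\l_m$ lie in one fiber of $\chi^*$. Suppose they lie in finitely many polar subsets. By Theorem \ref{th:partition}(2), we may conjugate them into a single lattice. By finiteness, we can scale generators $f_i$ of $F[\widetilde O]$ so that they take integral values at all points above this lattice. For $1\ne h\in\pi$, the functions $f_i\circ h-f_i$ generate the unit ideal. Hence $\min_i\val(f_i(hz)-f_i(z))$ is bounded above as $z$ runs through these points.

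Take $z\in\widetilde O(E_m)$ above $\l_m$. A generator $\tau$ of $\Gal(E_m/F)$ sends $z$ to $hz$ for some $h\ne1$. But $\val(\tau a-a)\ge(m+1)/p$ for every integral $a\in E_m$. This is a contradiction for large $m$.
\end{proof}

\subsection{The case of $\PGL_2$ in characteristic two}
Here $V$ is the space of matrices of trace zero, which contains the scalars, and $\chi^*=\det$. Write $a\in\frc^*(F)=F$ as $a=b^2+tc^2$, so that $da/dt=c^2$.
\begin{enumerate}
\item If $\val(c)\ge0$, take $L$ to be the diagonal torus and $\l$ the scalar $b$. Then $Y_\d=b^2+t\cO_F$.
\item If $\val(c)<0$, take $L=G$, the midpoint $x$ of the standard alcove, and $\l=\left(\begin{smallmatrix}b&c\\tc&b\end{smallmatrix}\right)$. The scalar $b$ is fixed by $G$, so the argument of Example \ref{ex:generic} shows that this datum is stable. The lattice $V_{x,>0}$ consists of the matrices $\left(\begin{smallmatrix}d&u\\w&d\end{smallmatrix}\right)$ with $u\in\cO_F$ and $d,w\in t\cO_F$. Taking determinants gives $Y_\d=a+tc\,\cO_F$.
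\end{enumerate}
So the member of the partition containing $a$ is
\[
a+t^{1-n}\cO_F,\qquad n=\max\big(0,-\tfrac12\val(da/dt)\big).
\]
Its size is governed by the derivative of $a$, whereas for odd $p$ it is governed by $a$ itself \cite[\S2.7]{NY}.

\section{Polar subsets of tamely ramified groups}

In this section $G$ splits over a tame extension, while $p$ may still divide $|W|$. We use tame descent \cite[Chapters 12, 13]{KP}. For a tame extension $E/F$ with group $\Gamma$, the building and the Moy--Prasad lattices over $F$ are the $\Gamma$-fixed parts of those over $E$, indexed so that $\val(t)=1$. Also $\bP_x=(\bP_{x,E}^\Gamma)^\circ$.

\subsection{Comparison with the polar data of Ng\^o and Yun}
A \emph{tame polar datum} is a pair $(M,\l)$ of the following kind. The group $M\subset G$ is a twisted Levi subgroup that splits over a tame extension $E$. The element $\l$ lies in the dual Lie algebra of $M/M_{\mathrm{der}}$, and
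\begin{equation}\label{regular}
\val\big(d\a^\vee(\l)\big)\le0\quad\text{for every absolute root $\a$ of $G$ that is not a root of $M$}.
\end{equation}
When $p\nmid|W|$, these are the polar data of \cite[\S2.6]{NY}, with a chosen representative of the polar part. By definition, $Y_{(M,\l)}=\chi^*(\l+(L\fm^*)_{tn})$, and $Z_{(M,\l)}$ is its preimage.

\begin{prop}\label{p:tame}
Let $(M,\l)$ be a tame polar datum. Let $S$ be a maximal split torus of $M$, with apartment $\Pi\subset\frB(M)\subset\frB(G)$, and let $L=C_G(S)$. Then $\d=(L,\Pi,\l)$ is a stable polar datum, and
\[
Z_\d=G(F)\cdot\big(\l+(L\fm^*)_{tn}\big).
\]
\end{prop}
\begin{proof}
The group $T=C_M(S)$ is a maximal torus that splits over $E$, and $\l\in\frt^*$. We have $A_L=S$. The set $\Pi$ is the $\Gamma$-fixed part of the apartment of $T_E$, so it is an $L$-flat. Let $x\in\Pi$. Over $E$, the element $\l$ is polystable at $x$, by Lemma \ref{l:Levi} for the Levi subgroup $T_E$. By Lemma \ref{l:orbits}(1) with $D=\Gamma$, it is polystable over $F$, for $G$ and hence for $L$.

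Let $D\subset\bP_x^L$ be a torus fixing $\l$ modulo $V_{x,>0}$, and let $X\in\Lie D$. Then $X\l\in V_{x,>0}$. By \eqref{regular}, the root components of $X$ outside $\fm$ lie in $\frg(E)_{x,>0}$. The component of $X$ in $\fm$ lies in $\fm\cap\frl=\frt$. So the injection $\Lie D\to\frg_{x,=0}$ has image in $\frt_{=0}$, which has dimension $\dim S$. This proves that $\d$ is stable.

The group $M$ fixes $\l$, and $(L\fm^*)_{tn}=\bigcup_{x\in\Pi}M(F)\cdot\fm^*_{x,>0}$. It remains to conjugate any $\g\in\l+V_{x,>0}$ into $\l+\fm^*_{x,>0}$. We use successive approximation, as in \cite[\S8]{Yu01}. For $r>0$ let
\[
K_r=\{g\in G(E)_{x,\ge r}: g\l-\l\in V(E)_{x,\ge r}\}.
\]
The map $g\mapsto g\l-\l$ is a $\Gamma$-equivariant homomorphism $K_r\to V(E)_{x,=r}$. A root element $x_\a(c)$ moves $\l$ by $\pm c\,d\a^\vee(\l)$ times the weight vector dual to $e_{-\a}$. So by \eqref{regular}, the image contains $(\frg/\fm)^*(E)_{x,=r}$. The kernel is pro-unipotent and $|\Gamma|$ is invertible in $k$, so the image of $K_r^\Gamma$ contains $(\frg/\fm)^*_{x,=r}$.

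Elements of $K_r$ fix $\g-\l$ modulo $V(E)_{x,>r}$. Hence, if the component of $\g$ in $(\frg/\fm)^*$ lies in $V_{x,\ge r}$, an element of $K_r^\Gamma$ moves it into $V_{x,>r}$. We do this for each positive jump in turn, and the product of these elements converges.
\end{proof}

\begin{cor}\label{c:NY}
\begin{enumerate}
\item If $p\nmid|W|$, then in Proposition \ref{p:tame} we have $Y_\d=Y_{(M,\l)}$ and $Z_\d=Z_{(M,\l)}$. The partitions in Theorems \ref{th:partition} and \ref{th:descent} are those of \cite[Theorem 2.6.7]{NY}, and each $Y_{(M,\l)}$ is fp-closed.
\item If $G$ is split and $p$ divides $|W|$, then some polar subset does not come from any tame polar datum.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The equalities follow from Proposition \ref{p:tame} and Theorem \ref{th:descent}(1). The sets $Z_{(M,\l)}$ cover $V$ by \cite{NY}, so every $Z_\d$ occurs among them.

(2) There is a Levi subgroup with irreducible root system whose Coxeter number $h$ is divisible by $p$. Indeed, the classification provides one of type $A_{p-1}$, except for $G_2$ with $p=3$, where we take $G_2$ itself. The datum of Example \ref{ex:generic} has $v_\Pi(\l)=-1/h$. For a datum as in Proposition \ref{p:tame}, a negative value of $v_\Pi(\l)$ lies in $\val(E^\times)\subset\ZZ_{(p)}$. The two data are not conjugate, so their polar subsets are disjoint.
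\end{proof}

\begin{remark}\label{r:wild}
Allowing $M$ to be wildly ramified is not enough. Let $\g\in\mathfrak{gl}_p(F)$ satisfy $\g^p=t^{-1}$. Its centralizer is a purely inseparable field, so the only twisted Levi subgroup $M$ with $\g\in\fm^*$ is $\GL_p$. But $\g-\l$ is not topologically nilpotent for any scalar $\l\in F$.
\end{remark}

\subsection{Good characteristic}
The topologically nilpotent locus is swept out by the annihilator of one Iwahori subalgebra. We prove the analogous statement for all polar subsets, including the wild ones, when $p$ is good for $G$. In type $A$ every $p$ is good.

\begin{lemma}\label{l:smooth}
Suppose $p$ is good. Let $U$ be the unipotent radical of a parabolic subgroup with Levi factor $L$, and let $x\in\frB(L)$ and $\l\in\frl^*$. Let $\L$ be $V_{x,>0}$ or $V_{x,\ge0}$. Then the scheme-theoretic stabilizer of $\l$ modulo $\L$ in $\bU_x=LU\cap\bP_x$ is smooth in every sufficiently deep congruence quotient.
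\end{lemma}
\begin{proof}
We use Richardson's argument with reductive pairs \cite{Ri67}. We must show that every tangent vector at $\l$ to the $\bU_x$-orbit in $V/\L$ has the form $X\l$ with $X\in\fru_{x,\ge0}$. If this holds over a tame extension, it holds over $F$ by averaging $X$. So we may assume that $G$ and $L$ are split and defined over $k$, with $x$ in the apartment of a maximal $k$-torus $T\subset L$. Let $\mu\in\xcoch(T)$ define $L$ and $U$.

The element $u\l-\l$ has only positive $\mu$-weights. So it depends only on the restriction of $\l$ to the Lie algebra of the simply connected cover of $G_{\mathrm{der}}$. We may therefore assume that $G$ is $\GL_n$, or is simple, simply connected and not of type $A$. There is then a representation $G\to\GL_N$ over $k$ whose trace form is nondegenerate on $\frg$ \cite[I.5.3]{SS}. It identifies $V$ with $\frg\subset\mathfrak{gl}_N$ and gives a $G$-equivariant projection $\pr:\mathfrak{gl}_N\to\frg$. Both respect the filtration defined by $x$ and the grading defined by $\mu$.

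Let $\frN$ be the part of $\mathfrak{gl}_N(F)_{x,\ge0}$ of positive weight. The group $1+\frN$ contains the image of $\bU_x$, and
\[
(1+X)\l(1+X)^{-1}-\l=[X,\l](1+X)^{-1}.
\]
So the stabilizer of the class of $\l$ in $1+\frN$ is cut out by linear equations, and is smooth. A tangent vector to the $\bU_x$-orbit is therefore the class of $[X,\l]$ for some $X\in\frN$. As it is fixed by $\pr$, it is also the class of $[\pr X,\l]$.
\end{proof}

Let $\d=(L,\Pi,\l)$ be a stable polar datum. The walls of an apartment containing $\Pi$ cut out a locally finite family of hyperplanes in $\Pi$. Call a point of $\Pi$ \emph{generic} if it lies on none of these hyperplanes.

\begin{theorem}\label{th:good}
Suppose $G$ splits over a tame extension and $p$ is good. Then $Z_\d=G(F)\cdot(\l+V_{x,>0})$ for every generic $x\in\Pi$. If in addition the center of $G$ is smooth, then $Y_\d=\chi^*(\l+V_{x,>0})$ is an irreducible fp-closed subscheme of $L\frc^*$.
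\end{theorem}
\begin{proof}
Lift $\l$ to $\frl^*$ and write $A=A_L$. For $x$ near $y$ we have $V_{y,>0}\subset V_{x,>0}$. So $Z_\d$ is the union of the $Z_\d(x)$ for generic $x$, and it suffices to compare adjacent chambers of $\Pi$. Let $y$ lie on exactly one hyperplane, and choose $\mu\in\xcoch(A)$ with centralizer $L$. For small $\e>0$, the points $y_\pm=y\pm\e\mu$ lie in the two chambers adjacent to $y$.

Let $K\subset\bP_y$ be the stabilizer of $\l$ modulo $V_{y,>0}$, and let $H$ be the image of $K^\circ$ in $\bP_y/\bP_y^+$. The group $H$ is reductive, by Lemma \ref{l:step}(1) for the least positive jump, and $A_0$ is a maximal torus of it.

Suppose $H$ is not a torus. A root of $H$ is the restriction to $A$ of the gradient of an affine root vanishing at $y$. Its reflection is represented by some $n\in K^\circ$ normalizing $A_0$. Then $n$ acts on $\Pi$ as a reflection in the hyperplane through $y$, and $n\l\in\l+V_{y,>0}$. Hence $Z_\d(y_+)=Z_\d(y_-)$.

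Suppose $H=A_0$. We use superscripts $\pm$ for the parts of positive and negative $\mu$-weight, so that $V_{y_+,>0}=V_{y,>0}+V^+_{y,\ge0}$. Consider the pairing of finite rank
\[
\fru^+_{y,\ge0}\times\fru^-_{y,\ge0}\to k,\qquad (X,X')\mapsto\res\langle\l,[X,X']\rangle.
\]
By Lemma \ref{l:smooth}, its right kernel is the Lie algebra of the reduced group $K\cap\bU_y^-$. The neutral component of this group maps trivially to the torus $H$. So the right kernel lies in $\fru^-_{y,>0}$. By duality, every element of $V^+_{y,\ge0}$ is congruent modulo $V^+_{y,>0}$ to $X\l$ for some $X\in\fru^+_{y,\ge0}$.

By Lemma \ref{l:smooth} again, these $X$ lie in the Lie algebra of the reduced stabilizer $K'\subset\bU_y^+$ of $\l$ modulo $V_{y,\ge0}$. Hence the $K'$-orbit of $\l$ is open in $\l+V^+_{y,=0}$. This orbit is $\mu$-stable, and $\mu$ contracts the whole space to $\l$. So the orbit is the whole space, and $Z_\d(y_+)=Z_\d(y)$. By symmetry, $Z_\d(y_-)=Z_\d(y)$.

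If the center is smooth, a good prime is not a dual torsion prime. The last assertion then follows from Theorem \ref{th:descent}(1), since $Y_\d$ is the image of a coset of a lattice.
\end{proof}

\subsection{Remaining questions}
Theorems \ref{th:partition} and \ref{th:descent}(1) apply to all connected reductive groups, but two refinements have been proved in less generality. We do not know whether, in bad characteristic or for wildly ramified $G$, one of the finitely many sets $Z_\d(x)$ always contains the others. And we have proved that the condition in Theorem \ref{th:descent} is necessary only for split groups. It also remains to extend the character sheaves of \cite[\S3]{NY} to wild polar subsets, for which we have not constructed an analogue of the group $M$.

\end{document}
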